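\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\io}{\int_\Omega}

\title{A maximum principle proof of blow-up prevention by logistic source in parabolic-elliptic chemotaxis models with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global existence and boundedness theorem of Kurt and Shen for the Neumann problem
\[
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big)+u\big(a(x,t)-b(x,t)u^{1+\sigma}\big),\qquad 0=\Delta v-\mu v+\nu u
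\]
in a smooth bounded domain of any dimension. The main step is a pointwise estimate: $|\nabla v|^2/v^2$ grows at most linearly in $\max u/\min v$. When $\sigma>0$, an upper bound for $u$ then follows by evaluating the first equation at a maximum point. When $\sigma=0$, the same estimate gives boundedness under an explicit largeness condition on $a$ and the original condition on the initial function. The proof needs no $L^p$ bounds for $u$, no elliptic $L^p$ theory and no bootstrap.
\end{abstract}

\section{Introduction and Main Results}

Keller--Segel systems describe cells that drift up the gradient of a chemical which they secrete \cite{KeSe1}. If the cells respond to relative changes in the concentration $v$, the sensitivity takes the singular form $\chi/v$ \cite{KeSe2}. Aggregation competes with diffusion and death, and a basic question is whether it can produce a singularity. We consider this question for
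\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)+u\big(a(x,t)-b(x,t)u^{1+\sigma}\big),& x\in\Omega,\\
0=\Delta v-\mu v+\nu u,& x\in\Omega,\\
\pn u=\pn v=0,& x\in\p\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\ge1$, is a smooth bounded domain with outer normal $\mathbf n$.

Without the source, solutions are global when $n=2$ \cite{FuSe}, and they can blow up when $n\ge3$ and $\chi$ is large \cite{NaSe}. For $\sigma=0$, $n=2$ and constant coefficients, Fujie, Winkler and Yokota \cite{FWY1} proved global existence, as well as boundedness for large $a$. Kurt and Shen \cite[Theorem 1.2]{KS} treated every dimension. They showed that blow-up in finite time never occurs if $\sigma>0$, and that it does not occur for $\sigma=0$ if $a$ and the initial function are large enough. Whether these last conditions can be dropped is listed as open in \cite{CRS}, and we do not address it.

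Once $v$ is bounded below, the proof in \cite{KS} has three stages. The first and longest establishes weighted inequalities such as
\begin{equation}\label{weighted}
\io\frac{|\nabla v|^{2p}}{v^p}\le C\io u^p+C\io v^p .
\end{equation}
The second derives $L^p$ bounds for $u$. The third passes from $L^p$ to $L^\infty$ by fractional powers and semigroup estimates. Other proofs of \eqref{weighted} have since been given by Le \cite[Lemma 2.4]{Le} and by Chen, Ruau and Shen \cite[Proposition 2.2]{CRS}, the latter using the elliptic $W^{2,p}$ estimate. These works also reach boundedness through $L^p$ bounds.

Our aim is to replace all three stages by one pointwise estimate. Put $F=\nabla v/v$. The second equation of \eqref{main} then reads
\begin{equation}\label{divF}
-\nabla\cdot F=|F|^2+\nu\frac uv-\mu .
\end{equation}
At a point where $u$ takes its maximum $M$, the chemotactic term equals $-\chi M\,\nabla\cdot F$. We will show that $|F|^2=O(M)$. The chemotactic term is therefore at most of order $M^2$, and the damping term $bM^{2+\sigma}$ dominates it.

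The standing assumptions are those of \cite{KS}. We take $\chi,\mu,\nu>0$ and $\sigma\ge0$. The functions $a,b$ on $\bar\Omega\times\R$ are H\"older continuous in $t$ uniformly in $x$, and continuous in $x$ uniformly in $t$. Their infima $a_{\inf},b_{\inf}$ are positive and their suprema $a_{\sup},b_{\sup}$ are finite. The initial function satisfies
\begin{equation}\label{init}
u_0\in C^0(\bar\Omega),\qquad u_0\ge0,\qquad \io u_0>0 .
\end{equation}
We start from the standard local theory (\cite[Lemma 2.2]{FWY1}, stated for \eqref{main} in \cite[Proposition 1.1]{KS}).

\begin{proposition}[Local existence]\label{local}
Under \eqref{init}, there are a maximal time $\Tm\in(0,\infty]$ and a unique classical solution of \eqref{main} with $u(\cdot,0)=u_0$ and
\[
u\in C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm)),\qquad v\in C^{2,0}(\bar\Omega\times(0,\Tm)).
\]
If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(\cdot,t)\|_\infty=\infty$ or $\liminf_{t\nearrow\Tm}\inf_\Omega v(\cdot,t)=0$.
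\end{proposition}

From now on $(u,v)$ is this solution. By the strong maximum principle and Hopf's lemma, $u$ and $v$ are positive on $\bar\Omega\times(0,\Tm)$. Let $\delta_0=\delta_0(\Omega,\mu)$ be the largest number such that
\begin{equation}\label{delta0}
v(x,t)\ge\delta_0\,\nu\io u(\cdot,t)\qquad\forall\,x\in\bar\Omega,\ t\in[0,\Tm)
\end{equation}
for all solutions. It is positive by Lemma \ref{lower}. Put
\[
a_{\chi,\mu}=2\mu\big(\chi+2-2\sqrt{\chi+1}\big),\qquad C_\chi=\min\{\chi,1\},\qquad \Lambda=\tfrac12\min\big\{(n+2)\chi,\ n^2\chi^2\big\}.
\]
We will refer to the following two conditions from \cite{KS}:
\begin{equation}\label{Ha}
a_{\inf}>\begin{cases}\mu\chi^2/4&\text{if }0<\chi\le2,\\ \mu(\chi-1)&\text{if }\chi>2,\end{cases}
\end{equation}
and, when $a_{\inf}>a_{\chi,\mu}$,
\begin{equation}\label{Hu}
\io u^{-1}(\cdot,\tau)\le\frac{b_{\sup}|\Omega|}{(a_{\inf}-a_{\chi,\mu})C_\chi}\qquad\text{for some }\tau\in[0,\Tm).
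\end{equation}

The proof rests on two propositions. The first keeps $v$ away from zero. It is known from \cite{FWY1,KS}, and we give a shorter proof.

\begin{proposition}[Mass persistence]\label{mass}
\leavevmode
\begin{itemize}
\item[(1)] If $0<T<\infty$, then $v$ has a positive lower bound on $\bar\Omega\times[0,\min\{T,\Tm\})$.
\item[(2)] If \eqref{Ha} holds, then $v$ has a positive lower bound on $\bar\Omega\times[0,\Tm)$.
\item[(3)] If $\sigma=0$, $a_{\inf}>a_{\chi,\mu}$ and \eqref{Hu} holds, then
\begin{equation}\label{vlow}
v\ge\frac{\delta_0\nu|\Omega|(a_{\inf}-a_{\chi,\mu})C_\chi}{b_{\sup}}\qquad\text{on }\bar\Omega\times[\tau,\Tm).
\end{equation}
\end{itemize}
\end{proposition}

The second takes the place of \eqref{weighted}.

\begin{proposition}[Pointwise gradient estimate]\label{grad}
For each $A>n/2$ there is $K_1=K_1(A,\mu,\Omega)$ with the following property. If $u(\cdot,t)\le M$ and $v(\cdot,t)\ge\delta>0$ at some time $t\in(0,\Tm)$, then at that time
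\begin{equation}\label{gradest}
\frac{|\nabla v|}{v}\le\sqrt{\frac{A\nu M}{\delta}}+K_1\qquad\text{on }\bar\Omega .
\end{equation}
\end{proposition}

The main theorem is as follows.

\begin{theorem}[Global existence and boundedness]\label{thm}
Let $u_0$ satisfy \eqref{init}.
\begin{itemize}
\item[(1)] If $\sigma>0$, then $\Tm=\infty$.
\item[(2)] If $\sigma>0$ and \eqref{Ha} holds, then $\sup_{t>0}\|u(\cdot,t)\|_\infty<\infty$.
\item[(3)] If $\sigma=0$,
\begin{equation}\label{Hb}
a_{\inf}>a_{\chi,\mu}+\frac{b_{\sup}}{b_{\inf}\,\delta_0|\Omega|}\,\frac{\Lambda}{C_\chi},
\end{equation}
and \eqref{Hu} holds, then $\Tm=\infty$ and $\sup_{t>0}\|u(\cdot,t)\|_\infty<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(1)] Parts (1) and (2) are exactly \cite[Theorem 1.2(1),(2)]{KS}. In part (3), condition \eqref{Hb} is weaker than the condition on $a_{\inf}$ under which the proof in \cite{KS} works. It also grows only linearly in $\chi$, where that condition grows quadratically. Subsection \ref{compare} compares the constants and discusses a misplaced factor $|\Omega|$ in the formula printed in \cite{KS}. The $L^p$ bounds of \cite[Theorem 1.1]{KS} follow from the $L^\infty$ bounds.

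\item[(2)] Estimate \eqref{gradest} is a Neumann version of inequalities of Glaeser type, which bound $|\nabla v|^2$ by $Cv\sup|\Delta v|$ for nonnegative $v$ \cite{Gl,LiNi,MaSh}. Its proof splits a potential at a well-chosen scale, as in Hedberg \cite{He}. We also use the Li--Yau inequality \cite{LiYa}, which Wang \cite{Wa} extended to nonconvex boundaries by means of a weight due to Chen \cite{Ch}. We prove the form that we need.

\item[(3)] The functional $\io u^{-p}$ and the test function $u^{-p}/v$ in Section \ref{S3} come from \cite{FWY1,KS}. Our change is to add the mass to this functional, which lets one differential inequality cover finite and infinite time intervals and all $\sigma$. Comparison arguments are familiar for constant sensitivity \cite{SaSh,TeWi}, where the term $|F|^2$ of \eqref{divF} does not arise. We know of no earlier use of an estimate like \eqref{gradest} to extend them to \eqref{main}.
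\end{itemize}
\end{remark}

Section \ref{S2} contains two lemmas on the heat semigroup. Propositions \ref{mass} and \ref{grad} are proved in Sections \ref{S3} and \ref{S4}, and Theorem \ref{thm} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

Let $P_s=e^{s\Delta}$ be the Neumann heat semigroup of $\Omega$. It preserves constants and integrals, and its kernel is smooth and positive on $\bar\Omega\times\bar\Omega$ for $s>0$. At any fixed time $t$, the second equation of \eqref{main} gives $\frac d{ds}(e^{-\mu s}P_sv)=-\nu e^{-\mu s}P_su$. Hence
\begin{equation}\label{split}
v=e^{-\mu s}P_sv+\nu\int_0^se^{-\mu r}P_ru\,dr\qquad\forall\,s>0 .
\end{equation}

We use two elementary facts about a function $w\in C^2(\bar\Omega)$.
\begin{itemize}
\item[(B1)] If $\pn w\le0$ on $\p\Omega$ and $w$ attains its maximum at $x_0\in\bar\Omega$, then $\nabla w(x_0)=0$ and $\Delta w(x_0)\le0$. Indeed, at a boundary maximum the tangential derivatives vanish and $\pn w\ge0$, so $\nabla w=0$. Then $D^2w(\xi,\xi)\le0$ for all inward directions $\xi$, and hence for all $\xi$.
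\item[(B2)] If $\pn w=0$ on $\p\Omega$, then $\pn|\nabla w|^2\le c_\Omega|\nabla w|^2$ on $\p\Omega$, where $c_\Omega>0$ depends only on $\Omega$. This follows by differentiating the boundary condition tangentially \cite[Lemma 4.2]{MiSo}.
\end{itemize}

\begin{lemma}[cf.\ {\cite[Lemma 2.1]{FWY2}}]\label{lower}
The constant $\delta_0$ in \eqref{delta0} is positive.
\end{lemma}

\begin{proof}
Let $c>0$ be the minimum of the kernel of $P_r$ for $1\le r\le2$. Taking $s=2$ in \eqref{split} gives $v\ge ce^{-2\mu}\nu\io u$.
\end{proof}

\begin{lemma}[Li--Yau inequality in linear form]\label{LY}
For each $A>n/2$ there are $\alpha>1$ and $K>0$, depending only on $A$ and $\Omega$, with the following property. Put $k(s)=\sqrt{A/s}+K$. If $0\le f\in C^0(\bar\Omega)$, $s>0$ and $\kappa\ge k(s)$, then
\begin{equation}\label{LYlin}
|\nabla P_sf|\le\kappa P_sf+\frac{\alpha}{2\kappa}\Delta P_sf\qquad\text{on }\bar\Omega .
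\end{equation}
\end{lemma}

\begin{proof}
We may assume $f\not\equiv0$. Replacing $f$ by $P_{s_0}f$ and letting $s_0\to0$ at the end, we may also assume that $\phi=P_sf$ is smooth and positive up to $s=0$. Choose $\varepsilon\in(0,\frac13)$ so small that
\[
\alpha=\frac1{1-2\varepsilon}\quad\text{and}\quad A_0=\frac n{2(1-3\varepsilon)}\quad\text{satisfy}\quad\alpha A_0\le A .
\]
Choose a smooth function $\eta$ of $\operatorname{dist}(x,\p\Omega)$, constant outside a thin collar, with $1-2\varepsilon\le\eta\le1-\varepsilon$ and $\pn\eta=-c_\Omega$. Put
\[
\ell=\ln\phi,\qquad Q=|\nabla\ell|^2,\qquad H=\eta Q-\ell_s,\qquad \mathcal L=\p_s-\Delta-2\nabla\ell\cdot\nabla .
\]
By (B2), $\pn H\le0$. Differentiating $\ell_s=\Delta\ell+Q$ gives $\mathcal L\ell_s=0$ and $\mathcal LQ=-2|D^2\ell|^2$. Thus, by Young's inequality,
\begin{align*}
\mathcal LH&=-2\eta|D^2\ell|^2-4D^2\ell(\nabla\ell,\nabla\eta)-Q(\Delta\eta+2\nabla\ell\cdot\nabla\eta)\\
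&\le-2(1-3\varepsilon)|D^2\ell|^2+C(Q+Q^{3/2}).
\end{align*}
Since $-\Delta\ell=H+(1-\eta)Q\ge H+\varepsilon Q$, we have $n|D^2\ell|^2\ge H^2+\varepsilon^2Q^2$ wherever $H\ge0$. The term in $Q^2$ absorbs $C(Q+Q^{3/2})$ up to a constant. So there is $C_0=C_0(A,\Omega)>0$ such that
\[
\mathcal LH\le(C_0^2-H^2)/A_0\qquad\text{wherever }H\ge0 .
\]
Suppose that $H-A_0/s-C_0$ had a positive maximum over $\bar\Omega\times(0,S]$ for some $S$. At that point (B1) would give $\mathcal LH\ge-A_0/s^2$, while the last inequality would give $\mathcal LH<-A_0/s^2$. Hence $H\le A_0/s+C_0$. With $K=\sqrt{\alpha C_0}$, this implies $Q\le\alpha\Delta\phi/\phi+\kappa^2$. Now \eqref{LYlin} follows from $\sqrt Q\le\frac\kappa2+\frac Q{2\kappa}$.
\end{proof}

\section{Mass persistence}\label{S3}

We first derive a differential inequality for a negative power of $u$.

\begin{lemma}\label{neg}
Let $0<\gamma<\chi/2$, and put $p=(\chi-2\gamma)/\gamma^2$ and $\lambda=\mu(p+1)\gamma^2=\mu(\gamma^2-2\gamma+\chi)$. Then
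\[
\frac1p\frac d{dt}\io u^{-p}\le(\lambda-a_{\inf})\io u^{-p}+b_{\sup}\io u^{1+\sigma-p}\qquad\forall\,t\in(0,\Tm).
\]
\end{lemma}

\begin{proof}
Put $X=\nabla u/u$. By \eqref{divF}, $\nabla\cdot F+|F|^2\le\mu$. Multiplying by $u^{-p}$ and integrating, we get
\[
\io u^{-p}\big(pX\cdot F+|F|^2\big)\le\mu\io u^{-p}.
\]
The first equation of \eqref{main} gives
\[
\frac1p\frac d{dt}\io u^{-p}=(p+1)\io u^{-p}\big(\chi X\cdot F-|X|^2\big)-\io au^{-p}+\io bu^{1+\sigma-p}.
\]
The lemma follows, because $\chi=2\gamma+p\gamma^2$ and therefore
\[
\chi X\cdot F-|X|^2=\gamma^2\big(pX\cdot F+|F|^2\big)-|X-\gamma F|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
By \eqref{delta0} and Jensen's inequality, for every $p>0$,
\begin{equation}\label{jensen}
v\ge\delta_0\nu\io u\ge\delta_0\nu|\Omega|^{1+1/p}\Big(\io u^{-p}\Big)^{-1/p}.
\end{equation}
The mass $\io u$ is continuous and positive on $[0,\Tm)$. It therefore suffices to bound $\io u^{-p}$ from some positive time on.

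(1) Take $\gamma,p,\lambda$ as in Lemma \ref{neg} and any $c>p(\lambda-a_{\inf})$. Put $Z=\io(\frac1pu^{-p}+u)$. Since $\frac d{dt}\io u=\io(au-bu^{2+\sigma})$, we have $Z'-cZ\le\io g(u)$, where
\[
g(z)=\Big(\lambda-a_{\inf}-\frac cp\Big)z^{-p}+b_{\sup}z^{1+\sigma-p}+(a_{\sup}-c)z-b_{\inf}z^{2+\sigma}.
\]
The first term dominates as $z\to0$ and the last as $z\to\infty$. Both are negative, so $g$ is bounded above on $(0,\infty)$. Thus
\begin{equation}\label{Z}
Z'\le cZ+C\qquad\text{on }(0,\Tm),
\end{equation}
and $Z$ cannot become unbounded in finite time.

(2) The infimum of $\lambda=\mu\big((\gamma-1)^2+\chi-1\big)$ over $0<\gamma<\chi/2$ is the right side of \eqref{Ha}. We can therefore choose $\gamma$ with $\lambda<a_{\inf}$, and then choose $c<0$. By \eqref{Z}, $Z$ stays bounded up to $\Tm$.

(3) The choice $\gamma=\sqrt{\chi+1}-1$ gives $p=1$ and $\lambda=a_{\chi,\mu}$. So $Y=\io u^{-1}$ satisfies
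\[
Y'\le-(a_{\inf}-a_{\chi,\mu})Y+b_{\sup}|\Omega|\qquad\text{on }(0,\Tm).
\]
Since $C_\chi\le1$, the bound in \eqref{Hu} persists for all $t\ge\tau$, and \eqref{jensen} gives \eqref{vlow}.

If $\tau=0$, this argument needs $\limsup_{t\to0}Y(t)\le Y(0)$, which we now check. For small $t$, the field $F$ is bounded by Proposition \ref{grad}, whose proof does not use this section. Put $U=u+\varepsilon$ with $\varepsilon>0$. For small $t$, Young's inequality gives
\[
\frac d{dt}\io U^{-1}\le-2\io U^{-3}\nabla u\cdot(\nabla u-\chi uF)+b_{\sup}|\Omega|\le C\io U^{-1}+C,
\]
with $C$ independent of $\varepsilon$. Integrating and letting $\varepsilon\to0$, we obtain $Y(t)\le e^{Ct}(Y(0)+Ct)$, as required.
\end{proof}

\section{The pointwise gradient estimate}\label{S4}

We differentiate \eqref{split} and apply Lemma \ref{LY} to each of its two terms.

\begin{proof}[Proof of Proposition \ref{grad}]
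Let $s=\delta/(\nu M)$. Apply \eqref{LYlin} to $f=u$ and to $f=M-u$, and add the results. The Laplacians cancel, leaving $2|\nabla P_ru|\le Mk(r)$ for all $r>0$. Hence
\begin{equation}\label{near}
\nu\int_0^s|\nabla P_ru|\,dr\le\frac{\nu M}2\big(2\sqrt{As}+Ks\big)\le\delta k(s).
\end{equation}
Next apply \eqref{LYlin} to $f=v-\delta$. We have $\Delta P_sf=P_s(\mu v-\nu u)\le\mu P_sv$, and $e^{-\mu s}P_sv\le v$ by \eqref{split}. Hence
\begin{equation}\label{far}
e^{-\mu s}|\nabla P_sv|\le k(s)\big(v-e^{-\mu s}\delta\big)+\frac{\alpha\mu}{2K}\,v .
\end{equation}
By \eqref{split}, $|\nabla v|$ is at most the sum of the left sides of \eqref{near} and \eqref{far}. Using $\delta\le v$ and $1-e^{-\mu s}\le\min\{1,\sqrt{\mu s}\}$, we conclude that
\[
\frac{|\nabla v|}v\le k(s)+(1-e^{-\mu s})k(s)+\frac{\alpha\mu}{2K}\le\sqrt{\frac As}+2K+\sqrt{A\mu}+\frac{\alpha\mu}{2K}.
\]
This is \eqref{gradest}.
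\end{proof}

\section{Global existence and boundedness}\label{S5}

\subsection{Proof of Theorem \ref{thm}}

All three parts of the theorem follow from the next criterion.

\begin{lemma}\label{crit}
Suppose that $v\ge\delta>0$ on $\bar\Omega\times[\tau,\Tm)$ for some $\tau\in[0,\Tm)$. If $\sigma>0$, or if $\sigma=0$ and $b_{\inf}\delta>\nu\Lambda$, then $u$ is bounded and $\Tm=\infty$.
\end{lemma}

\begin{proof}
By Proposition \ref{local}, it is enough to show that $u$ is bounded. Suppose that it is not. Fix $A>n/2$, and fix $h>0$ with $\tau+h<\Tm$. For every large $M$ there is a first time $t_0>\tau+h$ at which $u$ takes the value $M$, say at $x_0\in\bar\Omega$. By Proposition \ref{grad},
\begin{equation}\label{betaM}
|F|\le R_M:=\sqrt{A\nu M/\delta}+K_1\qquad\text{on }\bar\Omega\times[t_0-h,t_0].
\end{equation}

\emph{Step 1.} At $(x_0,t_0)$ we have $u_t\ge0$, and also $\nabla u=0$ and $\Delta u\le0$ by (B1). The first equation of \eqref{main}, together with \eqref{divF} and \eqref{betaM}, gives
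\[
b_{\inf}M^{1+\sigma}\le a_{\sup}+\chi\Big(R_M^2+\frac{\nu M}\delta\Big).
\]
The right side is $O(M)$. If $\sigma>0$, this is impossible for large $M$, and the proof is complete. If $\sigma=0$, we divide by $M$ and let $M\to\infty$ to get
\begin{equation}\label{c1}
b_{\inf}\delta\le(A+1)\nu\chi .
\end{equation}

\emph{Step 2.} Let $\sigma=0$. We prove a second inequality, which is better than \eqref{c1} for small $\chi$. The idea is to test the equation with a heat flow that runs fast enough to absorb the drift. Put $\beta=\chi R_M$. Take $0\le f\in C^0(\bar\Omega)$ with $\io f=1$, and for $0\le r\le h$ define
\[
s(r)=r+\frac{\alpha\beta}2\int_0^r\frac{d\rho}{k(\rho)},\qquad \phi(\cdot,r)=P_{s(r)}f,\qquad y(r)=\io u(\cdot,t_0-r)\,\phi(\cdot,r)>0 .
\]
Since $s(r)\ge r$, we may use $\kappa=k(r)$ in \eqref{LYlin}. This gives
\[
\phi_r-\Delta\phi=\frac{\alpha\beta}{2k(r)}\Delta\phi\ge\beta|\nabla\phi|-\beta k(r)\phi .
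\]
Because $\io\phi=1$, we also have $\io u^2\phi\ge y^2$. Integration by parts and \eqref{betaM} now yield
\[
y'=\io u\big(\phi_r-\Delta\phi-\chi F\cdot\nabla\phi\big)-\io au\phi+\io bu^2\phi\ \ge\ -\big(a_{\sup}+\beta k(r)\big)y+b_{\inf}y^2 .
\]
Equivalently, $(E/y)'\le-b_{\inf}E$, where $E(r)=\exp\big(-(a_{\sup}+K\beta)r-2\beta\sqrt{Ar}\big)$. Hence $1/y(0)\ge b_{\inf}\int_0^hE\,dr$. Let $f$ concentrate at $x_0$, so that $y(0)\to M$, and substitute $r=\rho/\beta^2$. We obtain
\[
\frac{\beta^2}M\ge b_{\inf}\int_0^{h\beta^2}\exp\Big(-\frac{a_{\sup}+K\beta}{\beta^2}\,\rho-2\sqrt{A\rho}\Big)\,d\rho .
\]
As $M\to\infty$, the left side tends to $A\nu\chi^2/\delta$. By dominated convergence, the integral tends to $\int_0^\infty e^{-2\sqrt{A\rho}}\,d\rho=1/(2A)$. Thus
\begin{equation}\label{c2}
b_{\inf}\delta\le2A^2\nu\chi^2 .
\end{equation}
Letting $A\searrow n/2$ in \eqref{c1} and \eqref{c2} gives $b_{\inf}\delta\le\nu\Lambda$, contrary to the hypothesis.
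\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
(1) If $\Tm$ were finite, Proposition \ref{mass}(1) would bound $v$ from below up to $\Tm$. Lemma \ref{crit} would then give $\Tm=\infty$, a contradiction.

(2) This follows from Proposition \ref{mass}(2) and Lemma \ref{crit}.

(3) Let $\delta$ be the right side of \eqref{vlow}. Then \eqref{Hb} says precisely that $b_{\inf}\delta>\nu\Lambda$. The claim follows from Proposition \ref{mass}(3) and Lemma \ref{crit}.
\end{proof}

\subsection{Comparison with the constant of Kurt and Shen}\label{compare}

This subsection is not part of the proof. Let $m=\max\{2,n\}$. In place of \eqref{Hb}, the condition printed in \cite[(1.12)]{KS} is
\begin{equation}\label{KScond}
a_{\inf}>a_{\chi,\mu}+\frac{b_{\sup}|\Omega|}{b_{\inf}\,\delta^*}\,\frac{\Theta\chi^2}{C_\chi},\qquad \Theta=\frac{(m-1)(C_n^*)^{1/(m+1)}}{4\nu}.
\end{equation}
Here $\delta^*$ is an unspecified number in $(0,\delta_0]$, and $C_n^*$ is the constant produced by the proof of \cite[Proposition 1.3]{KS} for $(p,k)=(m+1,m)$.

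We claim that $\Theta\chi^2\ge\Lambda$, however the free parameters in that proof are chosen. In the notation of \cite{KS}, Lemmas 4.3 and 4.4 there and the last formula of Subsection 4.1 give
\[
C_n^*\ge\frac{8\nu A_1}{\frac{4m-3}{2m-1}-24\nu B_1}\ge\frac{A_1}{3\big(\frac1{12\nu}-B_1\big)} .
\]
The denominators are positive, $B_1=(2m-1)\varepsilon_2/(24\nu)$, and $A_1$ is a constant in Young's inequality $(m-1)z^m\le A_1+B_1z^{m+1}$, $z\ge0$. Taking $z=12\nu(m-1)$ gives $A_1\ge z^{m+1}(\frac1{12\nu}-B_1)$. Hence $C_n^*\ge z^{m+1}/3$. Since $3^{1/(m+1)}<3/2$, it follows that
\[
\Theta\ge2(m-1)^2\ge n^2/2,
\]
which proves the claim.

It remains to account for the factor $|\Omega|$. The proof of \cite[Theorem 1.1(3)]{KS} derives the lower bound \eqref{vlow}, with $\delta^*$ for $\delta_0$. When this bound is inverted in the next display there, $|\Omega|$ is left in the numerator. The condition which that proof supports is therefore \eqref{KScond} with $|\Omega|^{-1}$ in place of $|\Omega|$. By the claim, this corrected condition implies \eqref{Hb} for every $\Omega$ and every $\delta^*\le\delta_0$.

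The printed condition \eqref{KScond} also implies \eqref{Hb} whenever $\delta^*\le\min\{1,|\Omega|^2\}\,\delta_0$. This is no restriction if $|\Omega|\ge1$, and it is a permitted choice of $\delta^*$ in every domain. With such a choice, \cite[Theorem 1.2(3)]{KS} follows as printed. For $|\Omega|<1$ and larger $\delta^*$, we claim only the corrected statement, which is also all that the argument of \cite{KS} gives.

\end{document}
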